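# Who Gains from Generative AI in Knowledge Hierarchies of Any Depth?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leading analytical models of generative AI (GenAI) in knowledge hierarchies restrict firms to two layers, and some also hold wages fixed. We remove both restrictions and solve for competitive equilibrium under any continuous, positive density of human knowledge. We obtain three main findings. First, worker-level automation benefits everyone who has no boss, whereas augmentation benefits everyone who has no subordinate. Each can hurt people outside its protected group, and expert-level automation can lower every entry-level wage. Second, market equilibrium reverses the single-firm skill predictions for the most knowledgeable experts. Automation eventually dissolves hierarchies, while augmentation eventually deepens them without bound. Third, abundant autonomous agents of any capability eliminate human middle management. Once agents know more than the least knowledgeable firm head, all entry-level workers gain and almost everyone more knowledgeable than the agents loses. The two-layer prediction that autonomous AI always benefits the top therefore fails when firms choose their depth.

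## 1. Introduction

Knowledge work is organized to conserve the time of those who know the most. Juniors confront problems first and refer upward what they cannot resolve (Garicano 2000). GenAI changes how long each step takes. It drafts answers quickly, but because it hallucinates, someone with enough knowledge must check them.

Xu, Hou, Chen, and Xie (2025) show that the consequences depend on deployment. Worker-level automation leads a firm to hire more knowledgeable workers, while augmentation and expert-level automation lead it to hire less knowledgeable ones. Their firm has two layers and faces a fixed wage schedule, and they identify multi-tier hierarchies and labor-market equilibrium as open directions. Ide and Talamàs (2025) determine wages in an economy with AI agents, but also allow at most two layers.

Both restrictions matter. When all firms adopt GenAI, they compete for the same people. Time saved in one layer moves people into other layers and changes the price of expertise throughout the hierarchy. We therefore ask: *When wages, occupations, and the number of layers all adjust, who gains from each way of deploying GenAI?*

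First, automation and augmentation protect opposite ends of the hierarchy. Worker-level automation never lowers the wage of anyone without a boss. Augmentation, at either level, never lowers the wage of anyone without a subordinate. These statements hold for changes of any size, at any depth, with no restriction on the shape of the knowledge distribution. Expert-level automation resembles augmentation within a single firm, yet it can hurt every entry-level worker in the market.

Second, equilibrium changes the organizational predictions. The most knowledgeable experts get *less* knowledgeable subordinates under worker-level automation and *more* knowledgeable ones under augmentation. Spans of control eventually widen under both, but the number of layers tends to one under the former and to infinity under the latter.

Third, abundant autonomous agents remove all human middle managers. In an economy that had middle managers, two pre-AI numbers determine whether the bottom and the top gain: the highest entry-level wage, and the knowledge of the least knowledgeable firm head.

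Section 2 reviews the literature and Section 3 solves the model. Sections 4–6 analyze the deployments, and Section 7 concludes. All proofs are in the appendix.

## 2. Literature Review

The paper draws on two streams of research: equilibrium models of knowledge hierarchies, and theories of AI in organizations.

The production technology is due to Garicano (2000). Garicano and Rossi-Hansberg (2004, 2006) introduce heterogeneous agents, and the latter paper obtains positive sorting and stratification in a many-layer equilibrium. Antràs, Garicano, and Rossi-Hansberg (2006) and Fuchs, Garicano, and Rayo (2015) study two-layer economies with given knowledge. Geerolf (2017) derives Pareto tails from a many-layer version. Proposition 1 follows this tradition, and we do not claim its sorting pattern as new. Our contribution is the global comparison of equilibria whose depths may differ. The proofs use assignment duality (Gretsky, Ostroy, and Zame 1992) and crossing arguments in the spirit of Costinot and Vogel (2010). Because one person can be both boss and subordinate, we combine these with a maximum principle that runs through all layers.

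In the second stream, the closest papers are Xu et al. (2025), from whom we take the four deployment architectures and their validation costs, and Ide and Talamàs (2025), from whom we take autonomous agents. Ide and Talamàs find that, with low communication costs, the most knowledgeable humans always gain, and the least knowledgeable gain if AI is good enough. Low communication costs are also what makes a two-layer cap bind. Proposition 6 gives the answer without the cap. Related work studies machines and top incomes (Suh 2023), multidimensional capabilities (Ide and Talamàs 2026; Imas, Koh, and Legg 2026), and promotion (Leung 2026).

## 3. Benchmark: Equilibrium Organizational Structure

### 3.1. Model

There is a unit mass of people, each with one unit of time. Knowledge $x\in[0,1]$ has distribution $G$ with a continuous, strictly positive density $g$. Problem difficulty $d$ is uniform on $[0,1]$. A person can solve a problem, or validate an AI answer to it, if $d\le x$.

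A *firm* is a finite sequence $x_0<\dots<x_L$, with $L\ge0$ unrestricted. Its entry-level worker $x_0$ spends time $\theta$ on each problem. Unresolved problems move up the sequence, and a referral of difficulty $d$ takes time $\gamma(d)$. Per problem drawn, member $l\ge1$ therefore spends $a(x_{l-1})$, where
$$a(y)=\int_y^1\gamma(u)\,du .$$
An answer counts only if some member can produce or validate it, so expected output is $x_L$. We call $x_L$ the firm's *head*.

We assume that $\gamma$ is positive, bounded, and nondecreasing, and that $a(0)<\theta$, so advising takes less time than producing. Then $a$ is concave and $a(y)/(1-y)$ is nondecreasing.

Table 1 embeds the architectures of Xu et al. (2025). In their notation, $t_c,t_v,t_r$ are communication, validation, and rework times, $h$ is the hallucination rate, and $r_t,r_g,r_e,r_u$ are capabilities.

**Table 1. Time requirements by deployment**

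| Deployment | $\theta$ | $\gamma(d)$ |
|---|---|---|
| None | $1$ | $t_c$ |
| Worker-level automation | $1-r_t+(t_v+ht_r)r_t$ | $t_c$ |
| Worker-level augmentation | $1$ | $(1-r_g)t_c+r_g(t_v+ht_c)$ |
| Expert-level automation | $1$ | $t_v+ht_c$ if $d\le r_e$, otherwise $t_c$ |
| Expert-level augmentation | $1$ | $(1-r_u+h)t_c$ |

For a firm $(x,1)$, these are exactly their time requirements. Where they impose the hiring floor $x\ge r_t$, we let anyone use the tool and refer upward what she cannot validate.

Tools are free and are adopted when they save time net of validation. Thus **worker-level automation lowers $\theta$, and augmentation at either level scales $\gamma$ down**. Higher capability and fewer hallucinations both enlarge these changes.

In Section 6 there is also a mass $\mu$ of autonomous agents. Each has one unit of time, can fill any position, and is reliable up to difficulty $r\in(0,1)$. An agent thus acts like a person with knowledge $r$. Total supply is $H=G+\mu\delta_r$, with mass $N=1+\mu$. Sections 4 and 5 take $\mu=0$.

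An *equilibrium* is a continuous wage schedule $w\ge0$ and a measure of problems over firms that uses exactly the supply $H$. Profit per problem,
$$x_L-\theta w(x_0)-\sum_{l=1}^L a(x_{l-1})w(x_l),$$
must be nonpositive for every firm and zero for almost every active firm.

### 3.2. Equilibrium

Let $\zeta:[0,N]\to[0,1]$ be the quantile function of $H$, extended by $1$ beyond $N$. Given a total number of problems $Q\in(0,N/\theta)$, define
$$z(t)=\zeta(n(t)),\qquad n(t)=Q\int_0^t\lambda(s)\,ds,\qquad 
\lambda(t)=\begin{cases}\theta,&t<1,\\ a(z(t-1)),&t\ge1.\end{cases}\tag{1}$$
This system is solved forward, one unit interval at a time. Let $D>1$ be the first time $n$ reaches $N$.

If $D<\infty$, the *ladder allocation* spreads the $Q$ problems uniformly over $s\in(0,1)$. Firm $s$ employs $z(s),z(s+1),\dots$, for as long as the argument is at most $D$. It uses time $Q\lambda(t)\,dt=dn(t)$ of type $z(t)$, so it clears the market. Write
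$$b=z(1),\qquad f=z(D-1).$$
Types below $b$ have no subordinate, and types above $f$ have no boss. If $D<2$, types between $f$ and $b$ work alone. If $D>2$, types between $b$ and $f$ are middle managers.

The boss map is $m(z(t))=z(t+1)$, which is single-valued except possibly at an atom. When $\mu=0$, it is an increasing bijection from $[0,f]$ to $[b,1]$, whose inverse we denote by $e$.

**Proposition 1.**

*(a) For some $Q$, the depth $D$ is finite and the ladder is an equilibrium allocation. Its firms have $\lfloor D\rfloor$ or $\lceil D\rceil$ layers, and it maximizes output.*

*(b) The equilibrium wage schedule is unique, strictly increasing, and convex, with $w(1)=(1-f)/a(f)\le1/a(0)$. If $\mu=0$, the allocation is also unique.*

*(c) Let $P(x)$ be the least cost per problem of a firm headed by $x$. Then $P$ is strictly increasing and convex, and $P(x)\ge x$, with equality exactly when $x\ge f$. Moreover,*
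$$w(x)=\max\Big\{\frac{P(x)}\theta,\ \sup_{y<1}\frac{P(x)-P(y)}{a(y)}\Big\},\tag{2}$$
$$P'(y)=\frac{\gamma(y)}{a(y)}\big[P(m(y))-P(y)\big]\quad\text{for a.e. }y<f,\tag{3}$$
$$P(0)=\big(1-a(0)/\theta\big)P(b).\tag{4}$$
*The first term attains the maximum in (2) exactly when $x\le b$. For $x\ge b$, the second attains it when $y$ is a subordinate of $x$.*

We can read $P(x)$ as the market price of work that has been resolved up to difficulty $x$. Entry-level workers sell such work, heads buy it, and middle managers do both.

## 4. Worker-Level Automation vs. Augmentation

### 4.1. Impact of GenAI on Wages and Worker Knowledge

Scaling $\theta$ and $\gamma$ by a common factor rescales wages but leaves $P$, $m$, $b$, $f$, and $D$ unchanged. For these objects, augmentation is therefore equivalent to an increase in $\theta$, and one comparison covers both modes.

**Lemma 1.** *Fix $G$ and $\gamma$, and let $a(0)<\theta_1<\theta_0$. Then $f_1<f_0$, and $P_1<P_0$ on $[0,f_0)$. There is $\hat y\in[0,f_1)$ such that $m_1<m_0$ on $[0,\hat y)$ and $m_1>m_0$ on $(\hat y,f_1]$. Moreover, $\hat y>0$ exactly when $b_1<b_0$.*

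Some people get better bosses and others get worse ones, but the price of referred work moves in the same direction at every level of knowledge. This yields our main result.

**Proposition 2.** *For every knowledge distribution and every initial technology:*

*(a) Worker-level automation weakly raises the wage of everyone who had no boss, and strictly raises it for those with $x<1$. The share of people with a boss strictly falls.*

*(b) Augmentation weakly raises the wage of everyone who had no subordinate, and strictly raises it unless she works alone both before and after. The share of people with a boss strictly rises.*

*(c) Among people who have subordinates both before and after, there is a cutoff $\hat x<1$. Automation gives those below $\hat x$ more knowledgeable subordinates and those above $\hat x$ less knowledgeable ones. Augmentation does the opposite. The lower group is nonempty exactly when automation shrinks the entry layer or, respectively, augmentation enlarges it.*

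Automation makes frontline capacity plentiful relative to advice, which favors those who only buy referred work. Augmentation makes advice plentiful, which favors those who only sell it.

Part (c) identifies where the predictions of Xu et al. (2025) survive. Upskilling under automation and deskilling under augmentation describe the teams of experts below the cutoff. Both predictions reverse for an expert with complete knowledge, the type their model assumes. Under automation, her former subordinates start their own firms, and she hires from further down the distribution.

### 4.2. Impact of GenAI on Organizational Structure

Suppose that $\gamma\equiv c$, and put $\kappa=c/\theta\in(0,1)$. Augmentation lowers $\kappa$, and automation raises it. The aggregate span of control is $S=G(b)/(1-G(b))$.

**Proposition 3.**

*(a) As $\kappa\to0$, we have $S\to\infty$, $\theta w(x)\to1$ for every $x<1$, and*
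$$D\sim g(1)\,\frac{\log(1/\kappa)}{\kappa}.$$

*(b) As $\kappa\to1$, we have $S\to\infty$, $D\to1$, and $\theta w(0)\to0$.*

The span is therefore non-monotonic in $\kappa$ for every distribution, but a wide span has different meanings at the two extremes. Under automation, almost everyone works alone. Under augmentation, almost everyone works beneath a small group of experts arranged in many thin layers.

Neither guarantee in Proposition 2 extends to the whole population. Sufficiently strong automation drives the lowest wage to zero. Sufficiently strong augmentation hurts any type $x<1$ who initially earns more than $1/\theta$, and such types exist because $w(1)=1/c>1/\theta$.

## 5. Expert-Level Automation

Expert-level automation also saves advising time, but only on easy referrals. This difference can overturn the guarantee for entry-level workers.

**Proposition 4.** *Let $t_c=0.5$, $t_v+ht_c=0.4$, and $r_e=0.5$. There is a continuous, strictly positive knowledge density for which expert-level automation strictly lowers the wage of every incumbent entry-level worker.*

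Easy referrals go to middle managers. When the tool frees their time, some of them return to the front line and draw additional problems. The resulting hard referrals compete for top experts, whom the tool does little to help. Top wages rise, and entry-level wages fall.

## 6. Autonomous Agents

We call agents *abundant* if $\mu>\theta/a(r)$. Stars denote the economy with agents, and unstarred symbols denote the economy with the same $(\theta,\gamma)$ and $\mu=0$.

### 6.1. Impact on Organizational Structure

**Proposition 5.** *For every technology and every $r\in(0,1)$, abundant agents imply $D^*<2$ and $f^*\le r\le b^*$. In every equilibrium, the people who have both a boss and a subordinate have measure zero.*

Some agents must work alone, so their work is available at its stand-alone value. It then does not pay to have a less knowledgeable person advise anyone, or to advise a more knowledgeable person. This holds however small $r$ is and however many layers existed before.

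### 6.2. Impact on Wages

A two-layer cap is thus harmless after agents arrive, but it distorts the pre-AI benchmark whenever $D>2$. We treat that case with the technology of Ide and Talamàs (2025).

**Proposition 6.** *Let $\theta=1$, $\gamma\equiv c$, and $D>2$. Then $b<w(b)<f$, and abundant agents have the following effects.*

*(a) The least knowledgeable people strictly lose if $r<w(b)$ and strictly gain if $r>w(b)$.*

*(b) If $r<f$, every type in the nonempty interval $(\max\{f,m(r)\},1)$ strictly gains.*

*(c) If $r>f$, every type in $[r,1)$ strictly loses, and every incumbent entry-level worker strictly gains.*

The single type $x=1$ earns $1/c$ in both economies.

With only two layers, top experts receive referrals that no middle manager has screened, and agents relieve this constraint. When depth is free, middle managers already provide the screening. Agents then help the top if they compete with its subordinates ($r<f$), and hurt it if they compete with the heads themselves ($r>f$).

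## 7. Conclusion and Managerial Implications

### 7.1. Summary of Key Findings

**Table 2. Equilibrium effects by deployment**

| Deployment | Wages | Hierarchy |
|---|---|---|
| Worker-level automation | No head loses; the bottom can lose | Fewer people have bosses; depth tends to one |
| Augmentation, either level | No entry-level worker loses; heads can lose | More people have bosses; depth diverges |
| Expert-level automation | Every entry-level worker can lose | Not signed here |
| Abundant agents, given $D>2$ | Bottom gains if $r>w(b)$; top gains if $r<f$ | No human middle managers |

### 7.2. Managerial and Policy Implications

A pilot run at current wages can give the wrong sign for the effect of economy-wide adoption on senior experts' teams. For policymakers concerned with junior pay, augmentation offers a guarantee that requires no information about the distribution of talent. That guarantee depends on saving advising time proportionally across difficulties, and a tool that handles only easy questions need not provide it.

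### 7.3. Limitations and Future Research

Knowledge is fixed and one-dimensional, problems are plentiful, and employment is full. The results therefore concern wages and occupations rather than unemployment or training. We also replace the hiring floor of Xu et al. with referral. Whether Proposition 2 survives a binding floor, or endogenous learning, remains open.

## References

Antràs P, Garicano L, Rossi-Hansberg E (2006) Offshoring in a knowledge economy. *Quart. J. Econom.* 121(1):31–77.

Costinot A, Vogel J (2010) Matching and inequality in the world economy. *J. Political Econom.* 118(4):747–786.

Fuchs W, Garicano L, Rayo L (2015) Optimal contracting and the organization of knowledge. *Rev. Econom. Stud.* 82(2):632–658.

Garicano L (2000) Hierarchies and the organization of knowledge in production. *J. Political Econom.* 108(5):874–904.

Garicano L, Rossi-Hansberg E (2004) Inequality and the organization of knowledge. *Amer. Econom. Rev.* 94(2):197–202.

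Garicano L, Rossi-Hansberg E (2006) Organization and inequality in a knowledge economy. *Quart. J. Econom.* 121(4):1383–1435.

Geerolf F (2017) A theory of Pareto distributions. Working paper, UCLA.

Gretsky N, Ostroy J, Zame W (1992) The nonatomic assignment model. *Econom. Theory* 2:103–127.

Ide E, Talamàs E (2025) Artificial intelligence in the knowledge economy. *J. Political Econom.* 133. arXiv:2312.05481.

Ide E, Talamàs E (2026) The Turing Valley: How AI capabilities shape labor income. arXiv:2408.16443.

Imas A, Koh A, Legg S (2026) Organizing intelligence. arXiv:2611.05417.

Leung BTK (2026) Artificial intelligence, screening, and the promotion pipeline. arXiv:2612.01082.

Suh D (2023) Machines and superstars: Technological change and top labor incomes. Working paper.

Xu F, Hou J, Chen W, Xie K (2025) Generative AI and organizational structure in the knowledge economy. arXiv:2506.00532, version of March 2026.

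## Appendix. Proofs of Statements

### A.1. Equilibrium

Fix $Q$ with $D<\infty$. The function $z$ is Lipschitz and nondecreasing, $\lambda$ is positive and nonincreasing on $[0,D]$, and $b,f\in(0,1)$. Put $A=a\circ z$. Define Lipschitz functions $C,W$ on $[0,D]$ by
$$\begin{gathered}C=z\ \text{ on }[D-1,D],\qquad C'(t)=-W(t+1)A'(t)\ \text{ on }[0,D-1],\\ \lambda W'=C',\qquad W(D)=(1-f)/a(f).\end{gathered}\tag{5}$$
Derivatives are understood almost everywhere. Working backward one unit interval at a time gives a unique solution.

On $[0,1]$, the function $C-\theta W$ is a constant, which we call $\pi$. Also,
$$C(t)=C(t-1)+A(t-1)W(t)\qquad(1\le t\le D),\tag{6}$$
because the two sides agree at $D$ and have the same derivative.

**Lemma A1.** *Suppose that $D<\infty$, $W>0$, and $\pi\le0$. Then $C=P\circ z$ and $W=w\circ z$ for continuous, strictly increasing functions $P,w$, and $\theta w(0)=(\theta-a(0))w(b)$. For all $x,y\in[0,1]$:*

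*(i) $P(x)-\pi\le\theta w(x)$, with equality exactly when $x\le b$.*

*(ii) $P(x)\le P(y)+a(y)w(x)$. Equality holds if $(y,x)=(z(t-1),z(t))$ for some $t\in[1,D]$, and, when $x<1$, only then.*

*(iii) $x\le P(x)$, with equality exactly when $x\ge f$.*

**Proof.** By (5), $dC$ and $dW$ are bounded positive multiples of $dz$, which defines $P$ and $w$. Part (i) follows because $d(\theta W-C)=(\theta-\lambda)\,dW$, and $\lambda<\theta$ for $t\ge1$.

For (ii), fix $x=z(t)$ and let $\varphi(y)=P(y)+a(y)w(x)$. At $y=z(s)$ with $s<D-1$,
$$d\varphi=\gamma(y)\,[W(s+1)-W(t)]\,dy.\tag{7}$$
On $[f,1]$, $\varphi$ is concave and $\varphi(f)\le1=\varphi(1)$, strictly if $x<1$. Hence $\varphi$ is minimized at $z(\max\{t-1,0\})$. If $t\ge1$, the minimum is $P(x)$ by (6), and (7) identifies the equality cases. If $t<1$, then (6) at $1$ gives
$$\varphi(0)-P(x)=(\theta-a(0))\,[w(b)-w(x)],$$
which is positive for $x<b$. Setting $x=0$ gives the formula for $w(0)$.

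For (iii), take $x=1$ in (7). For $y<f$ we obtain $\varphi(y)>\varphi(f)=1$. Since $a(y)/(1-y)$ is nondecreasing,
$$P(y)>1-a(y)\frac{1-f}{a(f)}\ge y .$$
Equality on $[f,1]$ holds by definition. ∎

Adding these inequalities along a firm gives
$$\theta w(x_0)+\sum_{l=1}^L a(x_{l-1})w(x_l)\ \ge\ P(x_L)-\pi\ \ge\ x_L-\pi .\tag{8}$$
Ladder firms attain equality throughout. Their members are strictly increasing, by (6) and $W>0$.

**Proof of Proposition 1.**

*Existence.* By (8), it suffices to find $Q$ with $D<\infty$, $W>0$, and $\pi=0$.

Induction over unit intervals shows that $n$ depends continuously on $Q$, uniformly for bounded $t$. When $D<\infty$, $n$ crosses $N$ at positive speed. Thus $\{Q:D<\infty\}$ is open, and $D$ is continuous there. The quantities $\pi$ and $\min W$ are continuous there too. Indeed, along a convergent sequence of values of $Q$, each backward step in (5) integrates bounded, almost everywhere convergent functions against uniformly Lipschitz, uniformly convergent integrators.

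As $Q\uparrow N/\theta$, we have $D\to1$, $f\to0$, and $b\to1$. Uniformly in $t$,
$$C=z+o(1),\qquad W=\frac1{a(0)}-\frac{1-z}\theta+o(1).$$
Since $a(0)<\theta$, eventually $W>0$ and $\pi<0$. Let $(\bar Q,N/\theta)$ be the maximal interval on which $D<\infty$, $W>0$, and $\pi<0$. Three uniform bounds hold on it.

First, $W\le W(D)\le1/a(0)$ and $C(0)\ge0$, so $-\pi\le\theta/a(0)$. Lemma A1 and (8) give
$$\frac1\theta\int x\,dH\le\int w\,dH\le Q(1-\pi)\le Q\Big(1+\frac{\theta}{a(0)}\Big).$$
Hence $Q\ge Q_{\min}>0$.

Second, $\theta w(b)\ge b\ge\zeta(\theta Q_{\min})>0$. The formula for $w(0)$ then gives $W\ge W_{\min}>0$.

Third, for almost every $t<D-1$ with $z(t)\ne r$,
$$W'(t)=\frac{Q\gamma(z(t))W(t+1)}{g(z(t))}\ge\frac{Q_{\min}\gamma(0)W_{\min}}{\max g}.\tag{9}$$
The interval on which $z=r$ has length at most $\mu/(Q_{\min}a(r))$. As $W$ is nondecreasing and uniformly bounded, $D\le D_{\max}<\infty$.

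Let $Q\downarrow\bar Q\ge Q_{\min}$. The inequality $n(D_{\max})\ge N$ passes to the limit, so at $\bar Q$ we have $D<\infty$, $W\ge W_{\min}$, and $\pi\le0$. Maximality forces $\pi=0$.

*Properties.* By (8), every feasible allocation has output at most $\int w\,dH$, which the ladder attains. Lemma A1 shows that $P$ is the least-cost function, and gives (2) and (4). Equations (5) and (6) give $P'(y)=\gamma(y)w(m(y))$ for $y<f$, and hence (3). This derivative is nondecreasing, and part (iii) gives $P'(f-)\le1$. So $P$ is convex, and $w$ is convex by (2).

*Uniqueness of wages.* Consider another equilibrium, with wages $\tilde w$ and output $\tilde Y$. If $Y$ is ladder output, then
$$Y\le\int\tilde w\,dH=\tilde Y\le\int w\,dH=Y .$$
So almost every firm in either allocation breaks even at both wage schedules.

Let $\tilde P(x)$ be the infimal cost at $\tilde w$ of a finite sequence ending at $x$, monotone or not. Keeping only the successive record highs of a sequence does not raise its cost, so $\tilde P(x)\ge x$. Also,
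$$\tilde P(x)=\min\Big\{\theta\tilde w(x),\ \inf_y\big[\tilde P(y)+a(y)\tilde w(x)\big]\Big\},\tag{10}$$
which shows that $\tilde P$ is continuous.

Put $\tilde C=\tilde P\circ z$ and $\tilde W=\tilde w\circ z$. Zero profit on the ladder and continuity imply that $\tilde C=\theta\tilde W$ on $[0,1]$, that $\tilde C=z$ on $[D-1,D]$, and that $(\tilde C,\tilde W)$ satisfies (6). In particular, $\tilde W(D)=W(D)$. Combining these equalities with (10), increments from $s$ to $t>s$ satisfy
$$\lambda(t)\,\Delta\tilde W\le\Delta\tilde C\le\lambda(s)\,\Delta\tilde W,$$
and, if $t\le D-1$,
$$-\tilde W(s+1)\,\Delta A\le\Delta\tilde C\le-\tilde W(t+1)\,\Delta A .$$
Thus $\tilde C$ and $\tilde W$ are Lipschitz and solve (5). Hence $\tilde w=w$.

*Allocations.* In any equilibrium, firms employing type $1$ have measure zero, because $H(\{1\})=0$. By the equality cases of Lemma A1, almost every firm has $x_0\le b$, $x_L\ge f$, and consecutive members of the form $(z(t-1),z(t))$. If $\mu=0$, these conditions determine the firm from $x_0$, apart from finitely many values of $x_0$. Types below $b$ can only be entry-level workers, so market clearing determines the measure of $x_0$. ∎

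### A.2. Comparing Equilibria

Since $P$ is convex with slope $1$ on $[f,1]$, the function $P(x)-x$ is nonincreasing.

When $\mu=0$, let $\ell(x)$ be the time that type $x$ spends per problem. It equals $\theta$ for $x<b$ and $a(e(x))$ for $x\ge b$, so $a\le\ell\le\theta$. Put $d\tau=dG/\ell$. Changing variables in (1) gives, for $y\le f$,
$$\int_y^{m(y)}d\tau=Q=\frac{G(b)}\theta,\qquad G(m(y))=G(b)+\int_0^y a\,d\tau .\tag{11}$$

When $\gamma$ is constant, for any $\mu$, equation (3) and $P(f)=f$ give
$$\Big(\frac{1-P(y)}{1-y}\Big)'=\frac{1-P(m(y))}{(1-y)^2},\qquad P(0)=\int_0^f\frac{1-P(m(y))}{(1-y)^2}\,dy .\tag{12}$$

**Lemma A2 (maximum principle).** *Take two equilibria with the same $\gamma$, described by $(P,m,f)$ and $(\tilde P,\tilde m,\tilde f)$. Let $p=P-\tilde P$ and $0\le\alpha\le\beta\le\min\{f,\tilde f\}$. If $m\le\tilde m$ almost everywhere on $[\alpha,\beta]$ and $p(\beta)=\max_{[\beta,1]}p$, then $p$ is nonincreasing on $[\alpha,\beta]$.*

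**Proof.** Let $k=\gamma/a$, which is bounded on $[0,\beta]$, and let $\delta(y)=\max_{[y,1]}p-p(y)$. By (3), almost everywhere on $[\alpha,\beta]$,
$$p'=k\,[P(m)-\tilde P(\tilde m)-p]\le k\,[p(m)-p]\le k\delta .$$
Where $\delta>0$, the maximum in its definition is locally constant, so $\delta'=-p'\ge-k\delta$. By Gronwall's inequality, if $\delta$ is positive at a point of $[\alpha,\beta]$, it stays positive up to and including $\beta$. But $\delta(\beta)=0$. So $\delta=0$ on $[\alpha,\beta]$, and $p'\le0$ there. ∎

**Proof of Lemma 1.**

*Step 1: the boss maps cross at most once.* Let $\underline f=\min\{f_0,f_1\}$. Call $y\in(0,\underline f]$ a *crossing* if $m_0(y)=m_1(y)$. Writing $x$ for the common value, (11) gives
$$Q_1-Q_0=\int_y^x\Big(\frac1{\ell_1}-\frac1{\ell_0}\Big)dG .\tag{13}$$

Suppose that $b_1\ge b_0$. By (11), $m_1>m_0$ just to the right of $0$. At a first crossing $y$, we would have $e_1\le e_0$ on $[b_1,x]$. Together with $\theta_1>a(0)$, this gives $\ell_1\ge\ell_0$ on $[b_0,x]$. Then (13) yields the contradiction
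$$Q_1-Q_0\le\Big(\frac1{\theta_1}-\frac1{\theta_0}\Big)\big(G(b_0)-G(y)\big)^+<\Big(\frac1{\theta_1}-\frac1{\theta_0}\Big)G(b_0)\le Q_1-Q_0 .$$
So $m_1>m_0$ on $(0,\underline f]$, which forces $f_1<f_0$. Set $\hat y=0$.

Suppose instead that $b_1<b_0$, so $m_1<m_0$ near $0$. Consider first the case in which there is a first crossing $\hat y$ whose common boss is $\hat x<1$. Then $\ell_1<\ell_0$ on each of $[0,b_1)$, $[b_1,b_0)$, and $[b_0,\hat x)$. Hence $Q_1>Q_0$ by (13), and $m_1>m_0$ on $(\hat y,\min\{\hat x,\underline f\}]$ by (11).

A next crossing $y$ would therefore exceed $\hat x$. With $x$ its common boss, we would have $e_1<e_0$, and so $\ell_1>\ell_0$, on $(\hat x,x)\supset(y,x)$. Then (13) would give $Q_1<Q_0$, a contradiction. So $m_1>m_0$ on $(\hat y,\underline f]$, and again $f_1<f_0$.

The only remaining possibility is
$$b_1<b_0,\qquad f_0\le f_1,\qquad m_1\le m_0\ \text{ on }[0,f_0].\tag{14}$$

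*Step 2: a boundary obstruction.* Let $p=P_1-P_0$, and suppose that $b_1<b_0$. We claim that no $\beta\le\underline f$ satisfies both $m_1\le m_0$ on $[0,\beta]$ and $p(\beta)=\max_{[\beta,1]}p$.

Otherwise, Lemma A2 gives $p(0)=\max_{[0,1]}p\ge p(1)=0$. Put $\kappa_i=a(0)/\theta_i$, so that $0<\kappa_0<\kappa_1<1$. By (4),
$$p(0)=(1-\kappa_1)P_1(b_1)-(1-\kappa_0)P_0(b_0)<(1-\kappa_1)p(b_1)\le(1-\kappa_1)p(0).$$
This implies $p(0)<0$, a contradiction.

*Step 3: prices.* Under (14), $p(x)=P_1(x)-x$ is nonincreasing on $[f_0,1]$, so $\beta=f_0$ contradicts Step 2. Thus $f_1<f_0$, and the boss maps have the stated pattern.

On $[f_1,1]$, the function $-p(x)=P_0(x)-x$ is nonincreasing, and it is positive below $f_0$. Applying Lemma A2 to $-p$ on $[\hat y,f_1]$ shows that $p<0$ on $[\hat y,f_0)$. If $p$ vanished somewhere in $[0,\hat y)$, its largest zero there would be a value of $\beta$ excluded by Step 2. So $p<0$ on $[0,f_0)$. ∎

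**Proof of Proposition 2.** (a) Let $\theta$ fall from $\theta_0$ to $\theta_1$, and take $x\in[f_0,1)$. By Lemma 1, $P_0(x)=P_1(x)=x$. If $x\le b_0$, then $w_0(x)=x/\theta_0<x/\theta_1\le w_1(x)$. Otherwise, let $y=e_0(x)<f_0$. By (2) and Lemma 1,
$$w_0(x)=\frac{x-P_0(y)}{a(y)}<\frac{x-P_1(y)}{a(y)}\le w_1(x).$$
Continuity covers $x=1$. The share with a boss is $G(f)$, which falls.

(b) For $\rho<1$, the technologies $(\theta,\rho\gamma)$ and $(\theta/\rho,\gamma)$ have the same $P,m,b,f$. So Lemma 1 applies, with index $0$ now denoting the new economy. Thus $f$ rises, and for $x\le b_{\rm old}$,
$$w_{\rm new}(x)\ge P_{\rm new}(x)/\theta\ge P_{\rm old}(x)/\theta=w_{\rm old}(x).$$
Equality requires $f_{\rm new}\le x\le b_{\rm new}$. In that case $x$ works alone in both economies.

(c) Invert the boss maps in Lemma 1 and take $\hat x=m_1(\hat y)$. ∎

**Proof of Proposition 3.** Rescale so that $\theta=1$ and $\gamma\equiv\kappa$.

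(a) The top mass $\kappa$ has enough time to advise everyone else. Equilibrium output is therefore at least $(1-\kappa)G^{-1}(1-\kappa)$, and it is at most $Q=G(b)$. Hence $Q\to1$, $b\to1$, and $S\to\infty$. Since $w(b)=P(b)\in[b,1]$ and $w(0)=(1-\kappa)w(b)$, wages tend to $1$ uniformly on $[0,b]$.

Extend $W$ beyond $D$ by its terminal value $1/\kappa$. By (5) and (9), on all of $[0,D]$,
$$W'(t)=\varepsilon(t)W(t+1),\qquad \varepsilon(t)=Q\kappa/g(z(t)).$$
On $[1,D]$ we have $z\ge b$, so $\varepsilon=(1+o(1))\kappa/g(1)$ uniformly. Let $\bar\varepsilon$ be its maximum there.

The ratio $R(t)=W(t+1)/W(t)\ge1$ is continuous and equals $1$ for $t\ge D$. For $t\ge1$, it satisfies $\log R(t)\le\bar\varepsilon\max_{[t,t+1]}R$. If $R$ reached $2$ on $[1,D]$, then at the last such point we would have $\log2\le2\bar\varepsilon$, which fails for small $\kappa$. So $R<2$, and in turn $R\le e^{2\bar\varepsilon}$. Therefore
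$$\log\frac1{\kappa\,w(b)}=\int_1^D\varepsilon R\,dt=(1+o(1))\frac{\kappa(D-1)}{g(1)},$$
which gives the asymptotic formula.

(b) By Lemma 1, $f\le\bar f<1$ for all $\kappa\ge1/2$, where $\bar f$ is the value at $\kappa=1/2$. By (11),
$$1-G(m(y))=\int_y^f a\,d\tau\ge\tfrac12(1-\bar f)(\min g)(f-y).$$
Also, $P(m)\le\max\{m,\bar f\}$. Hence $1-P(m(y))\ge K(f-y)$ for a constant $K>0$ independent of $\kappa$. Equations (12) and (4) give
$$Kf^2/2\le P(0)=w(0)\le1-\kappa .$$
So $w(0)\to0$ and $f\to0$. Next, $1-G(b)=\int_0^f a\,d\tau\le G(f)$, so $b\to1$ and $S\to\infty$. Once $f<b$, equation (1) gives $D-1=G(f)/G(b)\to0$. ∎

### A.3. Expert-Level Automation

**Proof of Proposition 4.** Start with a measure $G_\infty$ that puts masses $400,400,153$ on types $0,0.5,0.9$. Normalizing total mass does not affect wages. Adoption lowers $a(0)$ from $0.5$ to $0.45$ and leaves $a(0.5)=0.25$. The following allocations clear the market, and each listed firm breaks even.

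| | Firms and numbers of problems | Wages at $0,\ 0.5,\ 0.9$ |
|---|---|---|
| Before | $(0,0.5,0.9)$: 392; $(0.5,0.9)$: 204; $(0,0.9)$: 8 | $0.3,\ 0.6,\ 1.2$ |
| After | $(0,0.5,0.9)$: 400; $(0.5,0.9)$: 212; $(0.5)$: 8 | $0.275,\ 0.5,\ 1.6$ |

In each row, the three zero-profit equations determine the three wages.

Let $\bar P$ be piecewise linear with nodes $0,0.5,0.9,1$. Give it the values $(0.3,0.6,0.9,1)$ before adoption and $(0.275,0.5,0.9,1)$ after. Define $\bar w$ from $\bar P$ by (2). The ratio in (2) is monotone in $y$ between nodes and nonincreasing on $[0.9,1)$, so only $y\in\{0,0.5,0.9\}$ matters. Thus $\bar w$ is continuous and takes the tabulated values. Since $\bar P(x)\ge x$, the summation in (8) shows that no firm is profitable at $\bar w$.

Now let $G_j\to G_\infty$ weakly, where each $G_j$ has a continuous, strictly positive density. For either technology, the equilibrium wages $w_j$ are increasing, convex, and uniformly bounded. Along a common subsequence, they converge uniformly on compact subsets of $[0,1)$ to a limit $w_\infty$. No firm with head below $1$ is profitable at $w_\infty$. Because $\int w_j\,dG_j$ is equilibrium output,
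$$\int w_\infty\,dG_\infty=\lim_j\int w_j\,dG_j\le\lim_j\int\bar w\,dG_j=\int\bar w\,dG_\infty .$$
The right side is the output of the tabulated allocation. Its firms must therefore break even at $w_\infty$, so $w_\infty$ takes the tabulated values.

Before adoption, nonpositive profit of the firm $(x,0.9)$ gives $w_\infty(x)\ge0.3+0.6x$ for $x<0.9$. After adoption, convexity gives $w_\infty(x)\le0.275+0.45x$ on $[0,0.5]$. By continuity, for some small $\eta>0$ and all large $j$, adoption strictly lowers wages on $[0,0.5+\eta]$.

Finally, before adoption, (4) gives $w_j(b_j)=2w_j(0)\to0.6<w_\infty(0.5+\eta)$. So $b_j<0.5+\eta$ for large $j$, and this interval contains every incumbent entry-level worker. ∎

### A.4. Autonomous Agents

**Proof of Proposition 5.** Consider a firm with at least two members, one of type $r$. If that member is the entry-level worker, it spends time $\theta$ and its human boss spends $a(r)$. Otherwise, it spends less time than the human entry-level worker. In both cases, agent time is at most $\theta/a(r)$ times human time.

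Total human time is $1$, so $\mu>\theta/a(r)$ forces a positive mass of agents to work alone. In the ladder, this means that $D^*<2$ and $f^*\le r\le b^*$.

By the last paragraph of the proof of Proposition 1, in almost every firm of any equilibrium, a member with a boss has type at most $f^*$. Likewise, a member with a subordinate has type at least $b^*$. A member with both must have type $r$, and people of that type have measure zero. ∎

**Proof of Proposition 6.** Since $D>2$, we have $b<f$. Thus $b<P(b)=w(b)<P(f)=f$. Also,
$$m\le P(m)\le\max\{f,m\}.\tag{15}$$

By Proposition 5, types $y<f^*$ are human entry-level workers in the economy with agents. Their bosses satisfy $m^*(y)\ge b^*\ge r\ge f^*$, so $P^*(m^*)=m^*$. These workers demand advising time $a\,dG$, which is supplied by people or by agents. Hence
$$G(m^*(y'))-G(m^*(y))\le\int_y^{y'}a\,dG\qquad(0\le y<y'<f^*).\tag{16}$$
Equality holds if $b^*>r$, because then all advisers are human.

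(a) By (4), $w(0)=(1-c)w(b)$ and $w^*(0)=(1-c)b^*$. If $r>w(b)$, then $b^*\ge r$ gives $w^*(0)>w(0)$.

Let $r<w(b)$, and suppose for contradiction that $b^*\ge w(b)$. Then $b^*>\max\{b,r\}$. For $y<\min\{f,f^*\}$, use (11), with $\ell=1$ below $b$ and $\ell\ge a$ above it, to get
$$G(m(y))\le G(\max\{b,y\})+\int_0^y a\,dG\le G(m^*(y))-\big[G(b^*)-G(\max\{b,r\})\big].$$
The bracket is a positive constant, so $m<m^*$ on this interval. It also follows that $f^*<f$, since otherwise $G(m^*(y))$ would exceed $1$ as $y\uparrow f$.

On $[f^*,1]$, the function $p(x)=P(x)-P^*(x)=P(x)-x$ is nonincreasing, and $p(f^*)>0$. Lemma A2 gives $p(0)>0$. This says that $w(b)>b^*$, a contradiction. So $w^*(0)<w(0)$. By continuity, each strict comparison extends to a neighborhood of $0$.

(b) Take $x\in(\max\{f,m(r)\},1)$ and let $y=e(x)>r$. Using $P(y)\ge y$, $P^*(r)=r$, and (2),
$$w(x)=\frac{x-P(y)}{c(1-y)}\le\frac{x-y}{c(1-y)}<\frac{x-r}{c(1-r)}\le w^*(x).$$

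(c) Let $r>f$. By (a), $P^*(0)>P(0)$.

We first show that $f^*>f$. Otherwise $f^*\le f<r$, so no agent has a boss, and $m^*(y')\to1$ as $y'\uparrow f^*$. By (16) and (11), for $y<f^*$,
$$1-G(m^*(y))\le\int_y^{f^*}a\,dG\le\int_y^f a\,d\tau=1-G(m(y)).$$
Thus $m^*\ge\max\{f,m\}\ge P(m)$ on $[0,f^*)$. Equation (12) then gives $P^*(0)\le P(0)$, a contradiction.

Next, let $\Phi(y)=(P^*(y)-P(y))/(1-y)$ on $[0,f]$. It is positive at $0$, and it is positive at $f$ because $f^*>f$. By (12),
$$\Phi'(y)=\frac{m^*(y)-P(m(y))}{(1-y)^2}.$$
By (11), (16), and $d\tau\ge dG$, the difference $G(m)-G(m^*)$ is nondecreasing. So $m^*\ge m$ on an initial part of $[0,f]$, and $m^*\le m$ on the rest. By (15) and $m^*\ge r>f$, we have $\Phi'\ge0$ on the first part and $\Phi'\le0$ on the second. Hence $\Phi>0$ throughout.

It follows that $P^*>P$ on $[0,f]$, and $P^*\ge P$ everywhere. For $x\le b$, we conclude that $w^*(x)\ge P^*(x)>P(x)=w(x)$.

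Finally, take $x\in[r,1)$, so that $P^*(x)=P(x)=x$. If $x\le b^*$, then $w^*(x)=x<w(x)$, because $x>b$. Otherwise $x$ has a subordinate $y$ in the economy with agents, and
$$w^*(x)=\frac{x-P^*(y)}{a(y)}\le\frac{x-P(y)}{a(y)}\le w(x).$$
The first inequality is strict if $y\le f$. The second is strict if $y>f$, by Lemma A1(ii). ∎
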